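\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{warning}[equation]{Warning}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Cc}{\mathcal{C}}
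\newcommand{\Et}{\text{\upshape\'Et}}
\newcommand{\et}{\text{\upshape\'et}}
\newcommand{\Ptrun}{\Pi^{\et}_{<\infty}}
\newcommand{\Pfin}{\widehat{\Pi}^{\et}_{\infty}}
\newcommand{\sbar}{\bar{s}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\uK}{\underline{K}}

\title{\Large The fundamental fiber sequence via finite étale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haine, Holzschuh, and Wolf proved that over a $0$-dimensional base, the étale homotopy type of a geometric fiber is the fiber of the induced map of étale homotopy types.
Their proof rests on exodromy.
We give a short proof that starts from the definition of the étale homotopy type and needs only standard properties of the étale site.
It applies to all qcqs schemes and treats the protruncated and profinite versions at once.
More generally, it shows that both versions commute with basechange along any cofiltered limit of finite étale covers.
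\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Fix a field $k$ and a separable closure $\kbar$.
For a geometrically connected qcqs $k$-scheme $X$, Grothendieck's fundamental exact sequence presents the étale fundamental group of $X$ as an extension of $\Gal(\kbar/k)$ by that of $X_{\kbar}$ \cite[Exposé IX, Théorème 6.1]{SGA1}.
Haine, Holzschuh, and Wolf \cite{HHW} lifted this sequence to a fiber sequence of étale homotopy types, with any $0$-dimensional qcqs scheme in place of $\Spec(k)$.
This note gives a more elementary proof of their theorem.

Two prospaces attached to a qcqs scheme $Y$ appear in the statement: the protruncated étale homotopy type $\Ptrun(Y)$ and its profinite completion $\Pfin(Y)$.
Their definitions are in \S\ref{subsec:etale}.
By a \emph{geometric point} $\sbar \to S$ over $s \in S$ we mean the spectrum of a separably closed algebraic extension of $\kappa(s)$ (see Warning~\ref{warn:points}).

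\begin{theorem}[Corollary~\ref{cor:main}]\label{thm:intro-main}
Suppose that $S$ is a qcqs scheme of dimension $0$, that $X$ is a qcqs $S$-scheme, and that $\sbar$ is a geometric point of $S$.
Then
\[
\Ptrun(X_{\sbar}) \to \Ptrun(X) \to \Ptrun(S)
\qquad\text{and}\qquad
\Pfin(X_{\sbar}) \to \Pfin(X) \to \Pfin(S)
\]
are fiber sequences of prospaces.
The second is also a fiber sequence of profinite spaces.
\end{theorem}

\noindent This is \cite[Theorem 0.2 \& Corollary 3.21]{HHW}.
We deduce it from a statement with no hypothesis on the dimension.

\begin{theorem}[Theorem~\ref{thm:basechange}]\label{thm:intro-basechange}
Suppose that $X \to S$ is any map of qcqs schemes and that $T$ is a cofiltered limit of finite étale $S$-schemes.
Writing $\Pi$ for either $\Ptrun$ or $\Pfin$, the natural map
\[
\Pi(X \times_S T) \longrightarrow \Pi(X) \times_{\Pi(S)} \Pi(T)
\]
is an equivalence.
\end{theorem}

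\begin{example}
The scheme $\Spec(\kbar)$ is the limit of the spectra of the finite subextensions of $\kbar/k$.
So for $S = \Spec(k)$ and $T = \Spec(\kbar)$, Theorem~\ref{thm:intro-basechange} already says that $\Pi(X_{\kbar})$ is the fiber of $\Pi(X) \to \Pi(\Spec(k)) \simeq \mathrm{B}\Gal(\kbar/k)$.
\end{example}

\subsection{Proof overview}

The argument has three steps.
\begin{enumerate}
\item A finite étale cover $Y' \to Y$ is classified by a map from $\Pi(Y)$ to a groupoid $B$ of finite sets.
We show that $\Pi(Y')$ is the pullback of the tautological covering space of $B$ (Proposition~\ref{prop:cover}).
The key point is that \emph{this assertion is étale local on $Y$}, because mapping either side into a test space defines a sheaf.
Locally the cover splits, and the assertion is then evident.
This gives Theorem~\ref{thm:intro-basechange} for finite $T$.

\item The functor $\Pi$ preserves the relevant cofiltered limits (Lemma~\ref{lem:limit}).
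This gives Theorem~\ref{thm:intro-basechange} in general.

\item If $\dim(S) = 0$, then $\sbar$ is a cofiltered limit of finite étale $S$-schemes up to universal homeomorphism (Lemma~\ref{lem:dim0}).
\end{enumerate}
At no point do we need to know what $\Pi(S)$ is.

\subsection{Related work}

The proof in \cite{HHW} identifies $\Ptrun(Y)$ with the protruncated classifying space of the profinite Galois category of $Y$, by a theorem of Barwick--Glasman--Haine \cite[Theorem 12.5.1]{BGH}, \cite{Haine}.
It computes the Galois category of a geometric fiber by way of pullbacks of topoi, and then shows that classifying spaces and protruncation preserve the resulting pullback.
The profinite case needs a further argument, based on Lurie's straightening theorem for profinite spaces \cite[\S E.6]{SAG}.
None of these results is used here.
The condensed analogue of Theorem~\ref{thm:intro-main} is proved in \cite[\S5.1]{Cond}, a paper that also works with Galois categories.

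The closest antecedent of our proof is due to Schmidt and Stix \cite[Lemma 2.1 \& proof of Proposition 2.3]{SS}, and the plan of treating finite étale covers first and then passing to a limit is theirs.
They handle finite covers of separated, locally noetherian schemes using rigid hypercovers.
They pass to the limit for schemes of finite type over a field, using a cohomological criterion for weak equivalences.
What we add is the local argument of Step 1, which needs no noetherian hypothesis and applies directly to profinite homotopy types, and the observation that the plan then works over every $0$-dimensional base.

Step 2 is known.
It is the nonabelian form of \cite[Exposé VII, \S5]{SGA4}, and a more general version is already one ingredient of the theorem of \cite{BGH,Haine} quoted above; see also \cite{Lehner}.
We include a direct proof, modeled on \cite[Lemma 5.1.1]{BS}.
The use of dependent products to commute a localization past a pullback is also a standard device; compare \cite[\S1]{GK}.
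Finally, Holzschuh, Schmidt, and Stix have recently studied quasifibrations in étale homotopy theory \cite{HSS}.
We have not seen the full text of that preprint, and the comparisons above do not extend to it.

\section{Background}

This section fixes notation and states everything that the proof takes from the literature, apart from textbook facts about schemes and $\infty$-categories.

\subsection{Pro-objects}

\begin{notation}
Let $\Spc$ denote the $\infty$-category of spaces.
Throughout, $\Cc \subset \Spc$ is one of two full subcategories: the truncated spaces, or the $\pi$-finite spaces (truncated spaces with finitely many components and finite homotopy groups).
\end{notation}

\begin{recollection}
The inclusion $\Pro(\Cc) \subset \Pro(\Spc)$ has a left adjoint, called \emph{protruncation} in the first case and \emph{profinite completion} in the second.
In particular, limits in $\Pro(\Cc)$ agree with limits in $\Pro(\Spc)$.
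A map in $\Pro(\Cc)$ is an equivalence if and only if it induces an equivalence on $\Map(-,K)$ for every $K \in \Cc$.
For a cofiltered diagram of prospaces $(P_i)$ and a space $K$, we have
\begin{equation}\label{eq:cocompact}
\Map(\lim\nolimits_i P_i, K) \simeq \colim\nolimits_i \Map(P_i,K).
\end{equation}
See \cite[\S A.8.1 \& Appendix E]{SAG} and \cite[Chapter 4]{BGH}.
\end{recollection}

\begin{lemma}\label{lem:weil}
Given a map of spaces $p \colon E \to B$ and a space $K$, there is a space $W$ over $B$ whose fiber over $b \in B$ is $\Map(E_b,K)$, together with an equivalence
\[
\Map_{/B}(P,W) \simeq \Map(P \times_B E, K)
\]
natural in the prospace $P$ over $B$.
\end{lemma}

\begin{proof}
Put $W = p_*(E \times K)$, where $p_*$ is right adjoint to the pullback functor $\Spc_{/B} \to \Spc_{/E}$.
The counit gives a map $W \times_B E \to K$, hence a natural map from the left side to the right side.
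If $P$ is a space, this map is an equivalence by adjunction; taking $P$ to be a point gives the fibers of $W$.
Every prospace over $B$ is a cofiltered limit of spaces over $B$, and by \eqref{eq:cocompact} both sides carry such limits to colimits.
\end{proof}

\subsection{Étale homotopy types \& étale sites}\label{subsec:etale}

\begin{notation}
For a qcqs scheme $Y$, let $\Et(Y)$ be the site of qcqs étale $Y$-schemes.
A presheaf of spaces on $\Et(Y)$ is a sheaf as soon as it satisfies \v{C}ech descent for finite covering families.
We write $\uK$ for the constant sheaf associated with a space $K$.
Constant sheaves pull back to constant sheaves, so $\uK(Y)$ is unambiguous and functorial in $Y$.
It is $n$-truncated if $K$ is.
\end{notation}

\begin{recollection}
As in \cite{HHW}, the \emph{étale homotopy type} of $Y$ is the shape of its étale $\infty$-topos, that is, the prospace corepresenting $K \mapsto \uK(Y)$ \cite[\S7.1.6]{HTT}.
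(See \cite[\S5]{Hoyois} for the comparison with the constructions of Artin--Mazur and Friedlander.)
Let $\Pi(Y)$ be its reflection into $\Pro(\Cc)$.
According to the choice of $\Cc$, this is $\Ptrun(Y)$ or $\Pfin(Y)$.
Thus
\begin{equation}\label{eq:def}
\Map(\Pi(Y),K) \simeq \uK(Y) \qquad \text{for } K \in \Cc,
\end{equation}
naturally in $Y$ and $K$.
This formula is all that we use about $\Pi$.
For example, it shows that the spectrum of a separably closed field has $\Pi \simeq \ast$, since its étale $\infty$-topos is $\Spc$.
\end{recollection}

\begin{recollection}\label{rec:site}
We need three classical properties of the étale site.
\begin{enumerate}
\item[(a)] \emph{Finite covers.}
Finite étale morphisms satisfy étale descent and are étale locally split, that is, of the form $V \times N \to V$ for a finite set $N$.
We call them \emph{finite étale covers}, without requiring surjectivity.

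\item[(b)] \emph{Limits} \cite[8.8.2, 8.10.5, 17.7.8]{EGA}, \cite[Tag 01ZC]{Stacks}.
Let $(Y_i)$ be a cofiltered diagram of qcqs $X$-schemes with affine transition maps and limit $Y_\infty$.
If $Z$ is locally of finite presentation over $X$, then $\Hom_X(Y_\infty,Z) = \colim_i \Hom_X(Y_i,Z)$.
Every object of $\Et(Y_\infty)$, together with any given finite covering family of it, is pulled back from an object and a covering family in some $\Et(Y_i)$.

\item[(c)] \emph{Topological invariance} \cite[Exposé VIII, Théorème 1.1]{SGA4}.
Basechange along a universal homeomorphism (an integral, radicial, surjective morphism) is an equivalence of étale sites.
By \eqref{eq:def}, such a morphism induces an equivalence on $\Pi$.
\end{enumerate}
\end{recollection}

\section{Étale homotopy types of finite covers}

Here we show that $\Pi$ preserves pullbacks along finite étale covers (Corollary~\ref{cor:finite}).
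Fix a qcqs scheme $S$ and a finite étale cover $U \to S$.
For an $S$-scheme $Y$, put $Y_U = Y \times_S U$.

\begin{construction}\label{con:classify}
Since $S$ is quasicompact, the degree of $U \to S$ is bounded by some integer $d$.
Let $B$ be the groupoid of sets with at most $d$ elements, let $E$ be the groupoid of pointed such sets, and let $p \colon E \to B$ forget the point.
Both groupoids are $\pi$-finite, and the fiber of $p$ over $N \in B$ is the set $N$.

By Recollection~\ref{rec:site}(a), the constant sheaf $\underline{B}$ is the stack of finite étale covers of degree at most $d$, and $\underline{E}$ is the stack of such covers equipped with a section.
So by \eqref{eq:def}, the cover $U \to S$ and the diagonal section of its pullback to $U$ define the right-hand square of the following commutative diagram, in which $Y$ is any qcqs $S$-scheme:
\begin{equation}\label{eq:two-squares}
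\begin{tikzcd}
\Pi(Y_U) \arrow[r] \arrow[d] & \Pi(U) \arrow[r] \arrow[d] & E \arrow[d,"p"] \\
\Pi(Y) \arrow[r] & \Pi(S) \arrow[r] & B.
\end{tikzcd}
\end{equation}
The outer rectangle gives a map $\theta_Y \colon \Pi(Y_U) \to \Pi(Y) \times_B E$, natural in $Y$.
\end{construction}

\begin{proposition}\label{prop:cover}
For every qcqs $S$-scheme $Y$, the map $\theta_Y$ is an equivalence.
\end{proposition}

\begin{proof}
Fix $K \in \Cc$.
As $V$ ranges over $\Et(Y)$, the maps
\begin{equation}\label{eq:presheaves}
\theta_V^* \colon \Map(\Pi(V) \times_B E, K) \longrightarrow \Map(\Pi(V_U),K)
\end{equation}
form a morphism of presheaves.
We must show that it is an equivalence at $V = Y$.

\emph{Both presheaves are sheaves.}
The target is $V \mapsto \uK(V_U)$, the pushforward of a sheaf on $Y_U$.
For the source, take $W \to B$ as in Lemma~\ref{lem:weil}.
Its fibers are the powers $K^N$ with $|N| \leq d$, and $B$ is $\pi$-finite, so $W \in \Cc$.
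By that lemma and \eqref{eq:def}, the source is
\[
V \longmapsto \Map_{/B}(\Pi(V),W) \simeq \underline{W}(V) \times_{\underline{B}(V)} \{V_U\}.
\]
This is the fiber of the map of sheaves $\underline{W} \to \underline{B}$ over the global section $Y_U$, so it is a sheaf.

\emph{They agree locally.}
The objects $V$ over which the cover splits form a covering sieve of $Y$, so it now suffices to treat these.
Choose a splitting $V_U \cong V \times N$.
It identifies $\Pi(V) \to B$ with the constant map at $N$, and hence $\Pi(V) \times_B E$ with $\Pi(V) \times N$.
On the sheet $V \times \{x\}$, the diagonal section is the constant section $x$.
So on that sheet, $\theta_V$ is the inclusion of $\Pi(V) \times \{x\}$.
Since $N$ is finite, restriction to the sheets identifies both sides of \eqref{eq:presheaves} with $\uK(V)^N$, and $\theta_V^*$ with the identity.
\end{proof}

\begin{corollary}\label{cor:finite}
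For every qcqs $S$-scheme $X$, the natural map $\Pi(X_U) \to \Pi(X) \times_{\Pi(S)} \Pi(U)$ is an equivalence.
\end{corollary}

\begin{proof}
Take $Y = X$ in \eqref{eq:two-squares}.
Proposition~\ref{prop:cover}, applied to $S$ and to $X$, says that the right-hand square and the outer rectangle are pullbacks.
Hence so is the left-hand square.
\end{proof}

\section{The fundamental fiber sequence}

We extend Corollary~\ref{cor:finite} to limits of finite covers in \S\ref{subsec:limits}, and finish the proof of Theorem~\ref{thm:intro-main} in \S\ref{subsec:dim0}.
The final subsection is a complement on which nothing else depends.

\subsection{Limits of finite covers}\label{subsec:limits}

\begin{lemma}\label{lem:limit}
Let $X$ be a qcqs scheme, and let $(X_i)$ be a cofiltered diagram in $\Et(X)$ with affine transition maps and limit $X_\infty$.
Then $\Pi(X_\infty) \to \lim_i \Pi(X_i)$ is an equivalence.
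\end{lemma}

\begin{proof}
By \eqref{eq:cocompact} and \eqref{eq:def}, we must show that $\colim_i \uK(X_i) \to \uK(X_\infty)$ is an equivalence for each $K \in \Cc$.
The constant sheaf on $X_\infty$ is the pullback of the one on $X$.
It is therefore the sheafification of the presheaf
\[
F(V) = \colim_{V \to Z} \uK(Z)
\]
on $\Et(X_\infty)$, where the colimit runs over $X$-morphisms from $V$ to objects $Z$ of $\Et(X)$.
By Recollection~\ref{rec:site}(b), we can write $V = \lim_{i \to i_0} V_i$, where $V_{i_0} \in \Et(X_{i_0})$ and $V_i = V_{i_0} \times_{X_{i_0}} X_i$.
Each $V_i$ lies in $\Et(X)$, and $\Hom_X(V,Z) = \colim_i \Hom_X(V_i,Z)$.
So the maps $V \to V_i$ are cofinal, and
\begin{equation}\label{eq:F}
F(V) \simeq \colim\nolimits_i \uK(V_i).
\end{equation}
In particular $F(X_\infty) \simeq \colim_i \uK(X_i)$, and it remains to see that $F$ is already a sheaf.

Given a finite covering family of $V$, we may choose $i_0$ and $V_{i_0}$ so that it comes from a covering family of $V_{i_0}$.
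By \eqref{eq:F}, the \v{C}ech diagram of $F$ for this family is the filtered colimit of the \v{C}ech diagrams of $\uK$ for the induced coverings of the $V_i$.
The latter are limit diagrams.
Choose $n$ such that $K$ is $n$-truncated.
Then all spaces in these diagrams are $n$-truncated, and a totalization of $n$-truncated spaces is computed by a finite limit depending only on $n$.
Filtered colimits commute with finite limits, so $F$ satisfies descent for the family.
\end{proof}

\begin{theorem}\label{thm:basechange}
Suppose that $X \to S$ is a map of qcqs schemes and that $T = \lim_i U_i$ is a cofiltered limit of finite étale $S$-schemes.
Then the natural map $\Pi(X_T) \to \Pi(X) \times_{\Pi(S)} \Pi(T)$ is an equivalence.
\end{theorem}

\begin{proof}
Maps between finite $S$-schemes are affine, so Lemma~\ref{lem:limit} applies to $T = \lim_i U_i$ and to $X_T = \lim_i X_{U_i}$.
It identifies the map in question with the limit of the equivalences $\Pi(X_{U_i}) \to \Pi(X) \times_{\Pi(S)} \Pi(U_i)$ of Corollary~\ref{cor:finite}.
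\end{proof}

\subsection{Bases of dimension zero}\label{subsec:dim0}

\begin{lemma}\label{lem:dim0}
Any geometric point of a $0$-dimensional qcqs scheme $S$ factors as $\sbar \to T \to S$, where $\sbar \to T$ is a universal homeomorphism and $T$ is a cofiltered limit of finite étale $S$-schemes.
\end{lemma}

\begin{proof}
Choose an affine open $\Spec(A) \subset S$ containing the image $s$ of $\sbar$.
The inclusion is quasicompact, and its image is stable under specialization because $\dim(S) = 0$.
So its image is closed \cite[Tag 05JL]{Stacks}, and $\Spec(A) \to S$ is finite étale.

Next, every étale $A$-algebra $A'$ is finite.
As $A'$ is of finite type, it is enough to show that each $a \in A'$ is integral over $A$, which can be checked after localizing at each prime of $A$.
So assume that $A$ is local; its maximal ideal $\mathfrak{m}$ then consists of nilpotents.
Since $A'/\mathfrak{m}A'$ is finite over the field $A/\mathfrak{m}$, there is a monic polynomial $h$ over $A$ with $h(a) \in \mathfrak{m}A'$.
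Then $a$ is a root of some power of $h$.

Let $T$ be the strict localization of $S$ at $\sbar$, which is the cofiltered limit of the affine étale neighborhoods of $\sbar$ in $\Spec(A)$.
We have just seen that these are finite étale over $S$.
The local ring $\mathcal{O}(T)$ is integral over $A$, hence $0$-dimensional, so its maximal ideal is its nilradical.
Its residue field is the separable closure of $\kappa(s)$ in $\kappa(\sbar)$, over which $\kappa(\sbar)$ is purely inseparable.
Thus $\sbar \to T$ is integral, radicial, and surjective.
\end{proof}

\begin{corollary}\label{cor:main}
For a $0$-dimensional qcqs scheme $S$, a qcqs $S$-scheme $X$, and a geometric point $\sbar \to S$, the square
\[
\begin{tikzcd}
\Pi(X_{\sbar}) \arrow[r] \arrow[d] & \Pi(X) \arrow[d] \\
\ast \simeq \Pi(\sbar) \arrow[r] & \Pi(S)
\end{tikzcd}
\]
is a pullback in $\Pro(\Cc)$, and therefore in $\Pro(\Spc)$.
\end{corollary}

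\begin{proof}
Choose $T$ as in Lemma~\ref{lem:dim0}.
The maps $\sbar \to T$ and $X_{\sbar} \to X_T$ are universal homeomorphisms, so they induce equivalences on $\Pi$ by Recollection~\ref{rec:site}(c).
Now apply Theorem~\ref{thm:basechange}.
\end{proof}

\noindent The two choices of $\Cc$ give the two fiber sequences of Theorem~\ref{thm:intro-main}.

\begin{warning}\label{warn:points}
The requirement that $\kappa(\sbar)$ be algebraic over $\kappa(s)$ is also in force in \cite[\S2]{HHW}, where $\sbar$ is the closed point of the strict localization.
It cannot be dropped.
If $k \subsetneq k'$ are algebraically closed fields of characteristic $p$ and $\lambda \in k' \smallsetminus k$, then the $\mathbf{Z}/p$-torsor $y^p - y = \lambda x$ on $\mathbf{A}^1_{k'}$ does not come from $\mathbf{A}^1_k$.
So $\Pi(\mathbf{A}^1_{k'}) \to \Pi(\mathbf{A}^1_k)$ is not an equivalence, although $\Pi(\Spec(k)) \simeq \ast$.
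\end{warning}

\subsection{Pullbacks \& completion}

The remaining main result of \cite{HHW} is the one used there to pass from the protruncated to the profinite fiber sequence.
We did not need it, but it too follows from Lemma~\ref{lem:weil}.
For a set of primes $\Sigma$, let $\Spc_\Sigma$ consist of the $\pi$-finite spaces whose homotopy groups have orders divisible only by primes in $\Sigma$.
Let $L \colon \Pro(\Spc) \to \Pro(\Spc_\Sigma)$ be left adjoint to the inclusion.

\begin{proposition}[{\cite[\S3.3]{HHW}}]
If $E \to B$ is a map in $\Pro(\Spc_\Sigma)$ and $P$ is a prospace over $B$, then $L(P \times_B E) \to L(P) \times_B E$ is an equivalence.
\end{proposition}

\begin{proof}
We must show that $P \times_B E \to L(P) \times_B E$ induces an equivalence on $\Map(-,K)$ for each $K \in \Spc_\Sigma$.
Writing $E \to B$ as a cofiltered limit of maps in $\Spc_\Sigma$ and using \eqref{eq:cocompact}, we may assume that $E, B \in \Spc_\Sigma$.
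Each fiber $E_b$ is $\pi$-finite, so it has a CW model with finite skeleta.
As $K$ is truncated, $\Map(E_b,K)$ is then a finite limit of copies of $K$, and lies in $\Spc_\Sigma$.
Hence the space $W$ of Lemma~\ref{lem:weil} lies in $\Spc_\Sigma$.
That lemma identifies our map with $\Map_{/B}(L(P),W) \to \Map_{/B}(P,W)$, which is an equivalence by the universal property of $L$.
\end{proof}

\end{document}
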